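# Small homology over finite tensor categories, by counting Jordan blocks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bergh proved that a finite tensor category of characteristic not 2, with finitely generated cohomology of Krull dimension $d\ge 8$, has infinitely many perfect complexes whose total homology is nonzero and of size less than $2^d$. We give a short proof that uses no Lefschetz theorem, no exterior algebra of chain maps and no support varieties. The numerical part reduces to one $4\times4$ Jordan form and the inequality $10^2+5^2+1^2<2^7$.

## 1. Introduction

Let $(\mathscr C,\otimes,\mathbf 1)$ be a finite tensor category over a field $k$. We do not assume that $\mathscr C$ is braided or that $k$ is algebraically closed. We use the following properties.

- $\mathscr C$ is a $k$-linear abelian category with finite-dimensional Hom spaces, enough projectives, and finitely many simple objects up to isomorphism. Every object has finite length.
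- The unit $\mathbf 1$ is simple, and $\otimes$ is $k$-bilinear and exact in each variable [EGNO, Proposition 4.2.1].

The cohomology ring $A=\operatorname{Ext}^*_{\mathscr C}(\mathbf 1,\mathbf 1)$ is graded-commutative [SA, Theorem 1.7], so its even part $A^{\mathrm{ev}}$ is commutative. The category satisfies **Fg** if $A$ is a finitely generated $k$-algebra and, for every object $N$, the ring map $-\otimes N$ makes $\operatorname{Ext}^*_{\mathscr C}(N,N)$ a finitely generated $A$-module.

For a bounded complex $Y$, write $H(Y)=\bigoplus_j H_j(Y)\in\mathscr C$.

**Theorem** (Bergh [B, Theorem 3.3]). *Suppose that $\operatorname{char}k\neq2$, that $\mathscr C$ satisfies **Fg**, and that $A^{\mathrm{ev}}$ has Krull dimension $d\ge8$. Then there are infinitely many bounded complexes $D$ of projective objects such that $H(D)$ has exactly $252\cdot2^{d-8}$ composition factors, all isomorphic to $\mathbf 1$. They are pairwise non-isomorphic in the derived category, even up to shift.*

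*In particular, these complexes are not acyclic, they are pairwise non-isomorphic in the homotopy category, and*

$$\frac1{f(\mathbf 1)}\sum_{j\in\mathbb Z}f\big(H_j(D)\big)=252\cdot2^{d-8}<2^d$$

*for every function $f$ from objects to $\mathbb R_{\ge0}$ that is additive on short exact sequences and has $f(\mathbf 1)\ne0$.*

### Previous work

Iyengar and Walker [IW] found the first such complexes, over complete intersections and in particular over elementary abelian groups of odd order. This disproved the algebraic form of Carlsson's conjecture. Carlson [C] extended the examples to finite groups, using the complexes of Benson and Carlson [BC]. Bergh [B] extended them to finite tensor categories, and his is the only earlier proof I know in that generality. The hypothesis on the characteristic is necessary: VandeBogert [V, Corollary C] has shown that the lower bound $2^d$ holds for finite groups in characteristic 2.

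The proofs in [IW], [C] and [B] all take the cone of multiplication by

$$w=\theta_1\theta_2+\theta_3\theta_4+\theta_5\theta_6+\theta_7\theta_8$$

on a complex whose homology is modelled on an exterior algebra. All three rely on the Lefschetz theorem of Conca, Herbig and Iyengar [CHI, Proposition A.2], which shows that $w$ has maximal rank in each degree of $\Lambda(\theta_1,\dots,\theta_8)$.

### What is new

The cone construction and the value $252\cdot 2^{d-8}$ are due to the authors above. The contribution of this note is a simpler proof that the construction works.

1. **The Lefschetz theorem is eliminated.** The size of the homology depends only on the *number* of Jordan blocks of a nilpotent operator. A tensor product of blocks of sizes $a$ and $b$ has $\min(a,b)$ blocks in every characteristic, although their sizes depend on the characteristic. We write the relevant 256-dimensional space as a tensor square and count (Lemma 1). This replaces both [CHI] and the case-by-case injectivity argument in [B].

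2. **The exterior algebra of chain maps is eliminated.** We use only chain maps of even degree, built from maps with a single nonzero component. There are no anticommutation relations or sign diagrams to check, and $\mathscr C$ need not be realized as a module category.

3. **Support varieties are eliminated.** The proof in [B] obtains projectivity from three results of [BPW]. We use one long exact sequence instead (Lemma 2). This is a standard kind of argument with Koszul objects (compare [BKSS]), and we give it in full.

Beyond the facts already listed, the proof needs only basic homological algebra and Noether normalization.

## 2. The count

For $k[t]$-modules $V$ and $V'$, let $V\otimes V'$ denote their tensor product over $k$, with $t$ acting as $t\otimes1+1\otimes t$. Write $rV$ for the direct sum of $r$ copies of $V$, and put

$$J_a=k[t]/(t^a),\qquad U=J_2\oplus 2J_1 .$$

**Lemma 1.** *If $\operatorname{char}k\ne2$, the cokernel of $t$ on $U^{\otimes4}$ has dimension $126$.*

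*Proof.* We have $J_a\otimes J_b=k[x,y]/(x^a,y^b)$, with $t$ acting as $x+y$. The cokernel of $t$ on this module is $k[x]/(x^a,x^b)$, of dimension $\min(a,b)$.

On $J_2\otimes J_2$, the operator $t$ acts by

$$1\mapsto x+y\mapsto 2xy\mapsto0,\qquad x-y\mapsto0 .$$

Since $2\ne0$, the elements $1,\ x+y,\ 2xy,\ x-y$ form a basis. Thus $J_2\otimes J_2\cong J_3\oplus J_1$. As $J_1$ is the unit for $\otimes$, it follows that

$$U\otimes U\cong J_3\oplus4J_2\oplus5J_1 .$$

Now $U^{\otimes4}=(U\otimes U)\otimes(U\otimes U)$, so the required dimension is the sum of $\min(a,b)$ over all ordered pairs $(J_a,J_b)$ of these ten blocks. The minimum is at least 1 for $10^2$ pairs, at least 2 for $5^2$ pairs, and equal to 3 for one pair. The sum is $10^2+5^2+1^2=126$. ∎

The last summation is the one familiar from Frobenius's formula for the dimension of the centralizer of a matrix.

## 3. A perfect complex

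Complexes are graded homologically, with $(\Sigma Y)_j=Y_{j-1}$. A complex is *perfect* if it is isomorphic in $\mathbf D^b(\mathscr C)$ to a bounded complex of projectives. Shifts of perfect complexes, and cones of maps between them, are perfect.

Because $\otimes$ is exact, the tensor product of complexes descends to a bifunctor on $\mathbf D^b(\mathscr C)$ that is exact in each variable. Even shifts pass through either variable without signs. Exactness also gives the natural Künneth isomorphism of graded objects

$$H(Y)\otimes H(Y')\cong H(Y\otimes Y').\tag{1}$$

Indeed, let $Z$ and $B$ be the cycles and boundaries of $Y$, and tensor $0\to Z\to Y\to\Sigma B\to0$ with $Y'$. Up to sign, the connecting map in homology is the monomorphism $B\otimes H(Y')\to Z\otimes H(Y')$, whose cokernel is $H(Y)\otimes H(Y')$.

Assume from now on the hypotheses of the theorem. Then $A$ is a finite module over the finitely generated algebra $A^{\mathrm{ev}}$, and $A^0$ is a finite field extension of $k$. Graded Noether normalization [BH, Theorem 1.5.17] gives homogeneous elements $\zeta_1,\dots,\zeta_d\in A^{\mathrm{ev}}$ of positive degree such that $A^{\mathrm{ev}}$ is a finite module over $A^0[\zeta_1,\dots,\zeta_d]$. Hence $A$ is a finite module over $k[\zeta_1,\dots,\zeta_d]$.

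Replacing the $\zeta_i$ by powers, we may assume that they have a common even degree $n$, **which can be taken arbitrarily large**. Put $m=n-1$.

Represent $\zeta_i$ by any Yoneda extension

$$0\to\mathbf 1\to (E_i)_m\to\cdots\to (E_i)_0\to\mathbf 1\to0 .$$

The middle terms form a complex $E_i$ with $H_0(E_i)\cong H_m(E_i)\cong\mathbf 1$ and no other homology. The usual identification of Yoneda extensions with morphisms in $\mathbf D^b(\mathscr C)$ gives a distinguished triangle

$$E_i\longrightarrow\mathbf 1\xrightarrow{\ \pm\zeta_i\ }\Sigma^n\mathbf 1\longrightarrow\Sigma E_i .\tag{2}$$

The sign depends on conventions and plays no role.

**Lemma 2.** *The complex $X=E_1\otimes\cdots\otimes E_d$ is perfect.*

*Proof.* Let $S$ be the direct sum of one copy of each simple object. Put $R_i=k[\zeta_1,\dots,\zeta_i]$, with $R_0=k$. For a bounded complex $Y$, set

$$M(Y)=\bigoplus_{j\in\mathbb Z}\operatorname{Hom}_{\mathbf D^b(\mathscr C)}(Y,\Sigma^jS).$$

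A homogeneous element $\zeta\in R_d$ acts on $\varphi\colon Y\to\Sigma^jS$ by

$$\zeta\cdot\varphi=(\zeta\otimes\Sigma^jS)\circ\varphi=\Sigma^{|\zeta|}\varphi\circ(\zeta\otimes Y).$$

The two expressions agree because both equal $\zeta\otimes\varphi$. The first makes $M$ a contravariant functor to $R_d$-modules, and shifting $Y$ only changes the grading of $M(Y)$. The second shows that $\zeta\otimes Y$ induces multiplication by $\zeta$. So tensoring (2) on the right with $Y$ and applying $M$ gives an exact sequence of ungraded $R_d$-modules

$$M(Y)\xrightarrow{\zeta_i}M(Y)\longrightarrow M(E_i\otimes Y)\longrightarrow M(Y)\xrightarrow{\zeta_i}M(Y).$$

Suppose that $M(Y)$ is finitely generated over the noetherian ring $R_i$. Then so are the kernel and cokernel of $\zeta_i$. They are killed by $\zeta_i$, so they are finitely generated over $R_{i-1}$. Hence $M(E_i\otimes Y)$ is finitely generated over $R_{i-1}$.

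The module $M(\mathbf 1)$ is a summand of $\operatorname{Ext}^*_{\mathscr C}(\mathbf 1\oplus S,\mathbf 1\oplus S)$, so by **Fg** it is finitely generated over $R_d$. Applying the preceding paragraph for $i=d,d-1,\dots,1$ shows that $M(X)$ is finite-dimensional over $k$.

Take a projective resolution $P\to X$, and put $N=\operatorname{coker}(P_{j+1}\to P_j)$. For large $j$, the complex $P$ is exact in degrees above $j$, and

$$\operatorname{Ext}^1_{\mathscr C}(N,S)\cong\operatorname{Hom}_{\mathbf D^b(\mathscr C)}(X,\Sigma^{j+1}S)=0 .$$

Induction on length gives $\operatorname{Ext}^1_{\mathscr C}(N,-)=0$, so $N$ is projective. Thus $X$ is isomorphic in $\mathbf D^b(\mathscr C)$ to the complex of projectives $0\to N\to P_{j-1}\to\cdots\to P_0\to0$. ∎

## 4. Proof of the theorem

For a finite-dimensional vector space $V$, let $V\otimes_k\mathbf 1$ be the direct sum of $\dim V$ copies of $\mathbf 1$, with linear maps acting through their matrices. The functor $-\otimes_k\mathbf 1$ is exact, since short exact sequences of vector spaces split.

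An *operator* on a bounded complex $Y$ is a chain map $t\colon\Sigma^{2m}Y\to Y$. Equivalently, it is a family of maps $Y_j\to Y_{j+2m}$ commuting with the differential. For a finite-dimensional $k[t]$-module $V$, say that the operator has *type $V$* if there is an isomorphism $H(Y)\cong V\otimes_k\mathbf 1$ in $\mathscr C$ commuting with $t$.

Suppose that $Y$ and $Y'$ carry operators of types $V$ and $V'$. Since $2m$ is even, $t\otimes1+1\otimes t$ is an operator on $Y\otimes Y'$. By naturality of (1) and bilinearity of $\otimes$, it has type $V\otimes V'$.

**An operator on $X$.** For $r=1,2,3,4$, the complex $Y=E_{2r-1}\otimes E_{2r}$ is concentrated in degrees $0,\dots,2m$. By (1), its nonzero homology objects are $\mathbf 1$, $\mathbf 1^{\oplus2}$ and $\mathbf 1$, in degrees $0$, $m$ and $2m$. Define $t$ in degree $0$ as the composite

$$Y_0\twoheadrightarrow H_0(Y)\cong\mathbf 1\cong H_{2m}(Y)\hookrightarrow Y_{2m},$$

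and as zero in all other degrees. Both composites of $t$ with the differential vanish, so $t$ is an operator. It maps $H_0(Y)$ isomorphically onto $H_{2m}(Y)$ and kills the homology in positive degrees. Its type is therefore $J_2\oplus2J_1=U$.

Give each $E_i$ with $i>8$ the zero operator, which has type $2J_1$. Then

$$X=(E_1\otimes E_2)\otimes\cdots\otimes(E_7\otimes E_8)\otimes E_9\otimes\cdots\otimes E_d$$

carries an operator $t$ of type $V=2^{d-8}\,U^{\otimes4}$.

**Its cone.** By Lemma 2, the cone of $t\colon\Sigma^{2m}X\to X$ is isomorphic in $\mathbf D^b(\mathscr C)$ to a bounded complex $D$ of projectives. There is a long exact sequence

$$H_{j-2m}(X)\xrightarrow{t}H_j(X)\to H_j(D)\to H_{j-1-2m}(X)\xrightarrow{t}H_{j-1}(X).\tag{3}$$

By Lemma 1, the cokernel of $t$ on $V$ has dimension $c=126\cdot2^{d-8}$. By rank–nullity, so does the kernel. The kernel and cokernel of $t$ on $H(X)\cong V\otimes_k\mathbf 1$ are therefore both $\mathbf 1^{\oplus c}$. Summing (3) over $j$ gives an exact sequence

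$$0\to\mathbf 1^{\oplus c}\to H(D)\to\mathbf 1^{\oplus c}\to0 .$$

So $H(D)$ has exactly $2c=252\cdot2^{d-8}$ composition factors, all isomorphic to $\mathbf 1$. For additive $f$, this gives $\sum_jf(H_j(D))=252\cdot 2^{d-8}f(\mathbf 1)$.

**Infinitely many.** By (1), the lowest and highest nonzero homology objects of $X$ lie in degrees $0$ and $dm$. By (3), those of $D$ lie in degrees $0$ and $(d+2)m+1$. The difference between these degrees is invariant under shifts and isomorphisms in $\mathbf D^b(\mathscr C)$. Since $m$ can be arbitrarily large, we obtain infinitely many complexes, no two of which are isomorphic up to shift. ∎

**Remark.** The characteristic is used only in the decomposition $J_2\otimes J_2\cong J_3\oplus J_1$. In characteristic 2 one has $J_2\otimes J_2\cong2J_2$, and the count in Lemma 1 becomes $10^2+6^2=136>2^7$, which is consistent with [V].
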